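\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cd}{\ \Rightarrow\ }
\newcommand{\prob}{\xrightarrow{\ P\ }}
\newcommand{\mm}{\langle\mu\rangle}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Last Progeny Modified BRW via Odd Test Functions]{The Maximum of a Last Progeny Modified Branching Random Walk via Odd Test Functions}
\author{Claude}
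\date{Autonomous unpublished manuscript}

\begin{abstract}
Bandyopadhyay and Ghosh proved that the right-most position of a \emph{last progeny modified branching random walk (LPM-BRW)} converges in law after centering, with a logarithmic correction whose coefficient is $1/(2\theta_0)$ in the boundary case, $0$ below it, and $3/(2\theta_0)$ above it. We give a short proof under the same assumptions which quotes no limit theorem for branching random walks. In the boundary case we replace the critical additive martingale by a signed sum that eventually equals it. The Berry--Esseen theorem evaluates the conditional mean of this sum, and one martingale inequality controls its fluctuations. The convergence and positivity of the derivative martingale are proved along the way. The same symmetry, applied to the tail of the maximum, settles the case above the boundary.
\end{abstract}

\keywords{Branching random walk, Bramson correction, derivative martingale, Seneta--Heyde norming, reflection principle}

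\maketitle

\section{Introduction}

\subsection{Introduction and background}
In a \emph{branching random walk (BRW)}, each particle is replaced after one unit of time by a random cloud of children around its position. Hammersley~\cite{Ham}, Kingman~\cite{Kin} and Biggins~\cite{Big76} showed that the right-most particle has an asymptotic speed. A logarithmic correction was found by Bramson~\cite{Bra} for branching Brownian motion, and by Hu and Shi~\cite{HS} and Addario-Berry and Reed~\cite{AR} for the BRW. A\"{i}d\'{e}kon~\cite{Aid} then proved that the centered maximum converges in law, and Madaule~\cite{Mad17} did the same for the extremal process.

Bandyopadhyay and Ghosh~\cite{BG} introduced the LPM-BRW, in which the particles of the last generation receive one more displacement. Their main theorem says that at a critical value of the parameter the logarithmic correction is one third of the classical one. They also found the limits on either side of that value. Kowalski~\cite{Kow} and Ghosh and Mallein~\cite{GM} have since treated more general displacements.

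In the boundary case, the proof in~\cite{BG} reduces the problem to the \emph{Seneta--Heyde norming} of A\"{i}d\'{e}kon and Shi~\cite{AS} and an estimate from~\cite{HS}, and the difficulty lies in those results. The simplest proof of the norming that we know is that of Boutaud and Maillard~\cite{BM}. It uses the spinal decomposition, the renewal function and exact survival asymptotics of a killed random walk, its potential kernel, and the walk conditioned to stay positive. It also takes the convergence of the derivative martingale as known. Above the boundary, both \cite{BG} and~\cite{GM} rely on~\cite{Mad17}.

Here we prove all three limit theorems without any of these tools. Besides textbook probability and Fourier inversion, we quote only the three classical inequalities (F1)--(F3) of Section~\ref{sec:aux}. Our assumptions are those of~\cite{BG}. We do not recover the norming under the optimal moment conditions of~\cite{AS,BM}, and we do not revisit the strong law in~\cite{BG}.

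\subsection{Model}
Let $Z=\sum_{j=1}^N\delta_{\xi_j}$ be a point process on $\R$ with $N<\infty$. One particle starts at the origin, and the children of each particle are displaced from it by an independent copy of $Z$. We write $|v|$ and $S(v)$ for the generation and position of a particle $v$. The $\sigma$-fields generated by the first $n$ generations and by the whole BRW are $\F_n$ and $\F$.

Fix $\theta>0$ and a probability $\mu$ on $[0,\infty)$ with mean $\mm\in(0,\infty)$. Let $Y_v\sim\mu$ and $E_v\sim\mathrm{Exponential}(1)$ be independent of one another and of $\F$. The right-most position of the LPM-BRW is
\[
R_n^*:=\max_{|v|=n}\Big\{S(v)+\frac1\theta\log\frac{Y_v}{E_v}\Big\}.
\]
The letter $E$ always denotes an $\mathrm{Exponential}(1)$ variable independent of everything else.

\subsection{Assumptions}
Put $\nu(t):=\log\E\sum_{j}e^{t\xi_j}$. As in~\cite{BG}, we assume:
\begin{itemize}
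\item[\textbf{(A1)}] $\nu$ is finite on $(-\vartheta,\infty)$ for some $\vartheta>0$.
\item[\textbf{(A2)}] $\P(N\ge1)=1$, $\P(N=1)<1$, and $\P(Z(\{t\})=N)<1$ for all $t\in\R$.
\item[\textbf{(A3)}] $\E N^{1+\epsilon}<\infty$ for some $\epsilon>0$.
\end{itemize}
By Proposition~\ref{prop:mom}, we may fix $p\in(1,2)$ such that
\begin{equation}\label{eq:mom}
\E\Big[\Big(\sum_j(1+|\xi_j|)e^{t\xi_j}\Big)^p\Big]<\infty\qquad\text{for all }t>0.
\end{equation}

\subsection{Motivation}
In the boundary case one has to find the size of $W_n=\sum_{|v|=n}e^{-V(v)}$, where $V$ is a rescaled and reflected copy of the BRW. The mean of $W_n$ is $1$, but its typical size is $n^{-1/2}$. The usual remedy is to kill particles at a barrier, which leads to exact asymptotics for killed walks. We observe instead that $V(v)>0$ for all particles of all late generations, so that eventually
\[
W_n=\sum_{|v|=n}e^{-V(v)}\sgn V(v).
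\]
The conditional mean of the right-hand side, given an early generation, has the correct size, and it is computed from a \emph{free} random walk. The same cancellation makes the martingale increments small. A barrier is needed only for an upper bound.

This is the reflection principle, used as a choice of test function. We are not aware of an earlier proof of the norming along these lines, but several ingredients are borrowed. Lemma~\ref{lem:link} is the exponential identity of~\cite{BG}, written with Laplace transforms as in~\cite{GM}. Estimating increments in $L^p$ goes back to Biggins~\cite{Big92}, and $L^p$ bounds were applied to the norming by Kyprianou and Madaule~\cite{KM}; see also Lacoin~\cite{Lac} for Gaussian chaos. The barrier and the ballot estimate are standard~\cite{Aid,AS}. The statements of Propositions~\ref{prop:D} and~\ref{prop:odd} are essentially known, from~\cite{BK} and~\cite{AS,Mad16} respectively.

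Above the boundary we follow the analytic approach to Fisher--KPP fronts, in which the tilted solution is compared with an odd solution of the linearized equation~\cite{NRR,BFRZ}. Balance identities for its mass and first moment appear also in~\cite{Hu}.

\subsection{Outline}
Section~\ref{sec:results} states the results. Section~\ref{sec:link} reduces the maximum to a linear statistic, and Section~\ref{sec:aux} finds the limit of that statistic in the boundary case. Section~\ref{sec:proofs} proves the theorems. Two elementary estimates are in the Appendix. The boundary case is complete at the end of Section~\ref{sec:pfBC}.

\section{Main Results}\label{sec:results}
By (A1) and (A2), $\nu$ is smooth and strictly convex, and $\nu(0)>0$. Hence $t\nu'(t)-\nu(t)$ has at most one zero in $(0,\infty)$. Call it $\theta_0$, and set $\theta_0=\infty$ if there is none. The function $\nu(t)/t$ is strictly decreasing on $(0,\theta_0)$. When $\theta_0<\infty$, define
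\[
V(v):=|v|\,\nu(\theta_0)-\theta_0S(v),\qquad
D_n:=\sum_{|v|=n}V(v)e^{-V(v)},\qquad
\sigma^2:=\E\sum_{|v|=1}V(v)^2e^{-V(v)}.
\]

\subsection{The boundary case ($\theta=\theta_0<\infty$)}
The main theorem is the following \cite[Theorems 2.2 and 2.3]{BG}.

\begin{theorem}\label{thm:BC}
The martingale $D_n$ converges a.s.\ to a limit $D\in(0,\infty)$. Put
\[
\hat H_{\theta_0}:=\frac1{\theta_0}\Big[\log D+\frac12\log\frac{2}{\pi\sigma^2}\Big],\qquad
H_{\theta_0}:=\hat H_{\theta_0}-\frac1{\theta_0}\log E.
\]
If $\theta=\theta_0$, then
\begin{align*}
R_n^*-\frac{\nu(\theta_0)}{\theta_0}n+\frac1{2\theta_0}\log n&\cd H_{\theta_0}+\frac1{\theta_0}\log\mm,\\
R_n^*-\frac{\nu(\theta_0)}{\theta_0}n+\frac1{2\theta_0}\log n-\hat H_{\theta_0}&\cd\frac1{\theta_0}\big[\log\mm-\log E\big].
\end{align*}
\end{theorem}

\subsection{Below the boundary ($\theta<\theta_0\le\infty$)}
Here there is no logarithmic term \cite[Theorems 2.4 and 2.5]{BG}.

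\begin{theorem}\label{thm:BBC}
If $\theta<\theta_0$, then $\sum_{|v|=n}e^{\theta S(v)-n\nu(\theta)}$ converges a.s.\ to a limit $D_\theta>0$ of mean $1$. With $\hat H_\theta:=\theta^{-1}\log D_\theta$,
\[
R_n^*-\frac{\nu(\theta)}\theta n\cd\hat H_\theta+\frac1\theta\log\frac{\mm}{E},
\qquad
R_n^*-\frac{\nu(\theta)}\theta n-\hat H_\theta\cd\frac1\theta\log\frac{\mm}{E}.
\]
\end{theorem}

\subsection{Above the boundary ($\theta_0<\theta<\infty$)}
For $\mu=\delta_1$ the next result is \cite[Theorem 2.6]{BG}. Convergence for general $\mu$ is covered by~\cite{GM}.

\begin{theorem}\label{thm:ABC}
Let $\theta>\theta_0$, and suppose that $\P(Z(a\mathbb Z+b)=N)<1$ for all $a>0$ and $b\in\R$. Then the limit
\[
\kappa:=\lim_{n\to\infty}\int_\R ye^y\,\P\big(\theta_0R_n^*-n\nu(\theta_0)>y\big)\dd y
\]
exists in $(0,\infty)$, and
\[
R_n^*-\frac{\nu(\theta_0)}{\theta_0}n+\frac3{2\theta_0}\log n\cd H_{\theta_0}+\frac1{\theta_0}\log\frac{\kappa}{\sigma^2}.
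\]
\end{theorem}

\begin{remark}
The formula for $\kappa$ is the discrete counterpart of a known one for branching Brownian motion~\cite{Bra,ABK}.
\end{remark}

\section{From the Maximum to a Linear Statistic}\label{sec:link}

\begin{lemma}\label{lem:link}
Let $(a_n)$ be a real sequence, and put $\omega_v:=e^{\theta S(v)-a_n}$ for $|v|=n$. Suppose that
\[
\sum_{|v|=n}\omega_v\prob L\in(0,\infty)\qquad\text{and}\qquad\max_{|v|=n}\omega_v\prob0.
\]
Then $\theta R_n^*-a_n\Rightarrow\log(\mm L/E)$ and $\theta R_n^*-a_n-\log L\Rightarrow\log(\mm/E)$.
\end{lemma}

\begin{proof}
Let $\psi(s):=\int e^{-sy}\mu(\mathrm dy)$, so that $-\log\psi(s)\sim\mm s$ as $s\downarrow0$. For any $\F$-measurable real $x$,
\[
\P(\theta R_n^*-a_n\le x\mid\F)=\prod_{|v|=n}\P(E_v\ge Y_ve^{-x}\omega_v\mid\F)
=\prod_{|v|=n}\psi(e^{-x}\omega_v)\prob\exp(-\mm Le^{-x}).
\]
Take expectations, first with $x$ constant and then with $x-\log L$ constant.
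\end{proof}

\begin{remark}
The lemma also contains the Brunet--Derrida type limit of~\cite{BG} for $\theta\le\theta_0$. Given $\F$, the points $\log(\omega_vY_v/E_v)-\log(\mm L)$, $|v|=n$, are independent. Their conditional probabilities of exceeding $x$ have maximum tending to $0$ and sum tending to $e^{-x}$. By the Poisson limit theorem, they converge to a Poisson process of intensity $e^{-x}\dd x$.
\end{remark}

\section{Auxiliary Results on the Linear Statistic}\label{sec:aux}
In this section $\theta_0<\infty$. Let $(X_n)$ be the random walk from $0$ with step law
\[
\E h(X_1)=\E\sum_{|v|=1}e^{-V(v)}h(V(v)),
\]
and put $Qh(x):=\E h(x+X_1)$. The step has mean $\nu(\theta_0)-\theta_0\nu'(\theta_0)=0$, variance $\sigma^2>0$, and finite moments of all orders. Induction on $n$ gives the \emph{many-to-one formula}
\begin{equation}\label{eq:mto}
\E\sum_{|v|=n}e^{-V(v)}F\big(V(v_0),\dots,V(v_n)\big)=\E F(X_0,\dots,X_n),\qquad F\ge0,
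\end{equation}
where $v_k$ is the ancestor of $v$ in generation $k$. Constants $C$ may change from line to line, and do not depend on generations, positions or barrier levels. A subscript indicates further dependence. We quote three facts.
\begin{itemize}
\item[\textbf{(F1)}] (von Bahr--Esseen \cite[Theorem 2]{vBE}.) If $d_1,\dots,d_n$ are martingale differences and $1\le p\le2$, then $\E|\sum_id_i|^p\le2\sum_i\E|d_i|^p$.
\item[\textbf{(F2)}] (Berry--Esseen \cite[XVI.5]{Fel}.) If $G$ is standard normal, then $|\P(X_m\le y)-\P(\sigma\sqrt m\,G\le y)|\le C/\sqrt m$ for all $m\ge1$ and $y\in\R$.
\item[\textbf{(F3)}] (Kozlov~\cite{Koz}.) For a centered walk with finite positive variance, $\P(\min_{k\le m}X_k\ge-a)\le C(1+a)/\sqrt m$ for all $m\ge1$ and $a\ge0$.
\end{itemize}
Proposition~\ref{prop:ballot} deduces from (F2) and (F3) that for $\gamma>0$, $b\ge0$, $y\in\R$ and $n\ge0$,
\begin{equation}\label{eq:ballot}
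\E\Big[e^{-\gamma|y+X_n|};\ \min_{k\le n}(y+X_k)\ge-b\Big]\le C_\gamma\frac{(1+b+y_+)(1+b)}{(n+1)^{3/2}}.
\end{equation}

We study the linear statistics
\[
W_n[h]:=\sum_{|v|=n}e^{-V(v)}h(V(v)).
\]
The sequence $W_n:=W_n[1]$ is a nonnegative martingale of mean $1$. Let $\A_b$ be the set of particles $v$ with $V(v_k)\ge-b$ for all $k\le|v|$, and let $\Omega_b$ be the event that every particle is in $\A_b$. Doob's inequality gives
\begin{equation}\label{eq:doob}
\P(\Omega_b^c)\le\P\big(\sup_nW_n>e^b\big)\le e^{-b}.
\end{equation}
Put $\rho(x):=(1+|x|)e^{-x}$, and note that $\rho(x+y)\le\rho(x)\rho(y)$. For $b>0$ and $x\ge-b$ we have $e^x\rho(x)^p\le C_be^{-(p-1)|x|/2}$. Thus \eqref{eq:mto} and~\eqref{eq:ballot} give
\begin{equation}\label{eq:key}
\E\sum_{|v|=n,\ v\in\A_b}\rho(V(v))^p\le C_b(n+1)^{-3/2}.
\end{equation}
The right-hand side is summable and is $o(n^{-p/2})$. Working on $\Omega_b$ and letting $b\to\infty$, we obtain
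\begin{equation}\label{eq:small}
\min_{|v|=n}V(v)\to\infty\ \text{ a.s.},\qquad\max_{|v|=n}\sqrt n\,e^{-V(v)}\prob0.
\end{equation}

Next define
\[
\Delta_j^b(h):=\sum_{|u|=j,\ u\in\A_b}\Big(\sum_{v\text{ child of }u}e^{-V(v)}h(V(v))-e^{-V(u)}Qh(V(u))\Big).
\]
On $\Omega_b$ this equals $W_{j+1}[h]-W_j[Qh]$.

\begin{lemma}\label{lem:Lp}
If $|h_j(x)|\le A_j(1+|x|)$ for all $x$, then the $\Delta_j^b(h_j)$ are martingale differences, and
\[
\E\Big|\sum_{j=k}^{n-1}\Delta_j^b(h_j)\Big|^p\le C_b\sum_{j=k}^{n-1}A_j^p\,(j+1)^{-3/2}.
\]
\end{lemma}

\begin{proof}
Given $\F_j$, the terms of $\Delta_j^b(h_j)$ are independent and centered. The sum over the children of $u$ is bounded in absolute value by $A_j\rho(V(u))\sum_v\rho(V(v)-V(u))$. By~\eqref{eq:mom}, the term indexed by $u$ therefore has conditional $p$-th absolute moment at most $CA_j^p\rho(V(u))^p$. Apply (F1) to the sum over $j$, then conditionally to each sum over $u$, and use~\eqref{eq:key}.
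\end{proof}

We apply the lemma twice, first to a linear function.

\begin{prop}\label{prop:D}
Almost surely, $W_n\to0$ and $D_n\to D\in(0,\infty)$.
\end{prop}

\begin{proof}
Let $b>0$ and $h(x)=x+b$, so that $Qh=h$. By Lemma~\ref{lem:Lp}, the martingale $U_n:=b+\sum_{j<n}\Delta_j^b(h)$ is bounded in $L^p$. It converges a.s.\ to a limit $U$ with $\E U=b$. On $\Omega_b$ we have $U_n=D_n+bW_n$. Since $W_n$ converges and $b$ is arbitrary, $D_n$ converges a.s.\ to a finite limit $D$. Now $D_n\ge W_n\min_{|v|=n}V(v)$, so \eqref{eq:small} gives $W_n\to0$ and $D\ge0$.

By telescoping, $U_n$ is the sum of $e^{-V(v)}(V(v)+b)$ over two sets of particles: those of $\A_b$ in generation $n$, and those of generation at most $n$ that are the first of their line to fall below $-b$. The terms from the second set are negative. Hence $U_n\le D_n+bW_n$ as soon as $\min_{|v|=n}V(v)\ge0$. It follows that $D\ge U$, and so $\P(D>0)>0$.

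Finally, splitting $D_n$ at the first generation and using $W_n\to0$, we get $D=\sum_{|u|=1}e^{-V(u)}D^{(u)}$, where the $D^{(u)}$ are independent copies of $D$, independent of $\F_1$. So $q:=\P(D=0)$ satisfies $q=\E q^N$. By (A2), $\E q^N<q$ when $0<q<1$. Therefore $q=0$.
\end{proof}

The second application is the heart of the proof.

\begin{prop}\label{prop:odd}
Let $f:\R\to\R$ be odd and of bounded variation, and put $c_f:=\sigma^{-1}\E[Gf(\sigma G)]$. Then
\[
\sqrt n\sum_{|v|=n}e^{-V(v)}f\Big(\frac{V(v)}{\sqrt n}\Big)\prob c_fD.
\]
\end{prop}

\begin{proof}
Constants here may depend on $f$. Put $f_n(x):=\sqrt nf(x/\sqrt n)$ and $F_t(z):=\E f(z+\sigma\sqrt t\,G)$. Integrating (F2) by parts gives
\[
\big|Q^mf_n(x)-\sqrt n\,F_{m/n}(x/\sqrt n)\big|\le C\sqrt{n/m},\qquad m\ge1.
\]
Because $f$ is odd, $F_t(0)=0$. The derivative $F_t'(z)=\E[Gf(z+\sigma\sqrt t\,G)]/(\sigma\sqrt t)$ is continuous in $(t,z)$ for $t>0$, is bounded by $C/\sqrt t$, and satisfies $F_1'(0)=c_f$. Consequently
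\begin{align}
|Q^mf_n(x)|&\le C\sqrt{\frac n{m+1}}\,(1+|x|)&&\text{for all }m\ge0\text{ and }x,\label{eq:a}\\
\limsup_{n\to\infty}|Q^{n-k}f_n(x)-c_fx|&\le C&&\text{for fixed }k\text{ and }x.\label{eq:b}
\end{align}
(For $m=0$, \eqref{eq:a} holds because $f$ is bounded.) Fix $k\ge1$. Generation $k$ is finite, so \eqref{eq:b} yields
\[
\limsup_{n\to\infty}\big|W_k[Q^{n-k}f_n]-c_fD_k\big|\le CW_k.
\]
On $\Omega_b$, for $n>k$, we have the telescoping identity
\[
W_n[f_n]-W_k[Q^{n-k}f_n]=\sum_{j=k}^{n-1}\Delta_j^b\big(Q^{n-1-j}f_n\big).
\]
By Lemma~\ref{lem:Lp} and~\eqref{eq:a}, the $p$-th absolute moment of the right-hand side is at most
\[
C_b\sum_{j=k}^{n-1}\Big(\frac n{n-j}\Big)^{p/2}(j+1)^{-3/2}
\le C_b\Big(\sum_{j\ge k}j^{-3/2}+n^{(p-3)/2}\sum_{i=1}^ni^{-p/2}\Big)\le\frac{C_b}{\sqrt k},
\]
where we split the sum at $j=n/2$ and used $p<2$. Thus for every $\epsilon>0$,
\[
\limsup_{n\to\infty}\P\big(|W_n[f_n]-c_fD|>2\epsilon\big)\le e^{-b}+\frac{C_b}{\epsilon^p\sqrt k}+\P\big(|c_f|\,|D_k-D|+CW_k\ge\epsilon\big).
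\]
Let $k\to\infty$, using Proposition~\ref{prop:D}, and then let $b\to\infty$.
\end{proof}

\section{Proofs of the Main Results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:BC}}\label{sec:pfBC}
The first assertion is Proposition~\ref{prop:D}. Take $f=\sgn$ in Proposition~\ref{prop:odd}. By~\eqref{eq:small}, almost surely $\sgn V(v)=1$ throughout all late generations. Hence
\begin{equation}\label{eq:SH}
\sqrt n\,W_n\prob\frac{\E|G|}\sigma D=\sqrt{\frac2{\pi\sigma^2}}\,D.
\end{equation}
Apply Lemma~\ref{lem:link} with $a_n=n\nu(\theta_0)-\frac12\log n$, that is, with $\omega_v=\sqrt n\,e^{-V(v)}$. Its two hypotheses are \eqref{eq:SH} and~\eqref{eq:small}.\qed

\subsection{Proof of Theorem~\ref{thm:BBC}}
Decrease $p>1$ so that $p\theta<\theta_0$, and take $a_n=n\nu(\theta)$. Then
\[
\E\sum_{|v|=n}\omega_v^p=\alpha^n,\qquad\alpha:=e^{\nu(p\theta)-p\nu(\theta)}<1,
\]
so $\max_{|v|=n}\omega_v\to0$ in probability. By (F1), applied conditionally on $\F_n$, and by~\eqref{eq:mom}, the martingale $L_n:=\sum_{|v|=n}\omega_v$ satisfies $\E|L_{n+1}-L_n|^p\le C\alpha^n$. It therefore converges a.s.\ and in $L^p$ to a limit $D_\theta$ of mean $1$. We have $D_\theta=\sum_{|u|=1}\omega_uD_\theta^{(u)}$ with independent copies $D_\theta^{(u)}$, so $D_\theta>0$ a.s., exactly as in Proposition~\ref{prop:D}. Now apply Lemma~\ref{lem:link}.\qed

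\subsection{Proof of Theorem~\ref{thm:ABC}}
For $n\ge0$ put
\[
M_n:=\theta_0R_n^*-n\nu(\theta_0),\qquad u_n(y):=\P(M_n>y),\qquad w_n(y):=e^yu_n(y),
\]
and let $g(z):=\frac{2z}{\sigma^3\sqrt{2\pi}}e^{-z^2/(2\sigma^2)}$. We need the following description of the tail, which is proved in Section~\ref{sec:pfprofile}.

\begin{prop}\label{prop:profile}
Under the assumptions of Theorem~\ref{thm:ABC}, $\int yw_n(y)\dd y\to\kappa\in(0,\infty)$, and
\[
\sup_{y\in\R}\big|nw_n(y)-\kappa g(y_+/\sqrt n)\big|\to0.
\]
\end{prop}

Fix $x\in\R$, and write $n=k+m$ with $k=\lfloor n/2\rfloor$. By the branching property,
\[
\P\big(M_n+\tfrac32\log n\le x\mid\F_k\big)=\prod_{|v|=k}(1-\pi_v),\qquad
\pi_v:=e^{-x}n^{3/2}e^{-V(v)}w_m\big(V(v)+x-\tfrac32\log n\big).
\]
The functions $g(z)$, $g'(z)$ and $zg'(z)$ are bounded, and $n^{3/2}/m\sim2^{3/2}\sqrt k$. So Proposition~\ref{prop:profile} gives, uniformly over $V(v)\ge0$,
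\[
\pi_v=e^{-x}\sqrt k\,e^{-V(v)}\Big(2^{3/2}\kappa\,g\big(V(v)/\sqrt k\big)+o(1)\Big).
\]
By~\eqref{eq:small}, this applies to all of generation $k$ when $k$ is large, and $\max_v\pi_v\to0$ in probability. By~\eqref{eq:SH}, the terms $o(1)$ make a negligible contribution to $\sum_v\pi_v$. Since $\E[G^2e^{-G^2/2}]=2^{-3/2}$, Proposition~\ref{prop:odd} with $f=g$ yields
\[
\sum_{|v|=k}\pi_v\prob Le^{-x},\qquad L:=2^{3/2}\kappa c_gD=\frac\kappa{\sigma^2}\sqrt{\frac2{\pi\sigma^2}}\,D.
\]
Hence $\P(M_n+\frac32\log n\le x)\to\E\exp(-Le^{-x})=\P(\log(L/E)\le x)$, as claimed.\qed

\subsubsection{Proof of Proposition~\ref{prop:profile}}\label{sec:pfprofile}
Let $\beta:=\theta/\theta_0>1$. Integrating out the $E_v$ gives
\[
u_n(y)=1-\E\exp\Big(-e^{-\beta y}\sum_{|v|=n}Y_ve^{-\beta V(v)}\Big).
\]
From $0\le ze^{-z}\le1-e^{-z}\le\min(1,z)$ for $z\ge0$, we get $-\beta u_n\le u_n'\le0$ and
\begin{equation}\label{eq:reg}
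|w_n'|\le\beta w_n,\qquad0<w_0(y)\le Ce^{-\gamma|y|},\qquad\gamma:=\min(1,\beta-1).
\end{equation}

\medskip\noindent\emph{Step 1: the recursion.}
For measurable $u:\R\to[0,1]$, put $Tu(y):=1-\E\prod_{|v|=1}(1-u(y+V(v)))$. The map $T$ is monotone, and $u_{n+1}=Tu_n$. Write $w(y):=e^yu(y)$ and $s:=\sum_{|v|=1}u(y+V(v))$. Then $e^y\E s=Qw(y)$. The product in $Tu$ lies between $1-s$ and $e^{-s}$, and $e^{-s}-1+s\le\min(s,s^2)\le s^p$. Therefore
\[
e^yTu(y)=Qw(y)-r(y),\qquad0\le r(y)\le e^y\min(\E s,\E s^p).
\]
If $w(y)\le\delta(1+|y|)$ for all $y$, then $s\le\delta\rho(y)\sum_{|v|=1}\rho(V(v))$. Also $s\le N$, so $\E s\le C(\E s)^{9/10}$. By~\eqref{eq:mom},
\begin{equation}\label{eq:r}
r(y)\le Ce^y\big(\delta\rho(y)\big)^t\qquad\text{for }t=9/10\text{ and for }t=p.
\end{equation}
We write $w_{n+1}=Qw_n-r_n$ for the case $u=u_n$. Since $w_n\le Q^nw_0$, each $w_n$ is bounded and $\int(1+|y|)w_n<\infty$.

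Distinguish whether or not all particles satisfy $y+V\ge-b$. By \eqref{eq:doob}, a union bound and~\eqref{eq:mto},
\[
w_n(y)\le e^{-b}+\E\Big[w_0(y+X_n);\ \min_{k\le n}(y+X_k)\ge-b\Big].
\]
Take $b=2\log(n+1)$ and use~\eqref{eq:ballot}, absorbing the logarithms into a power of $n+1$. Then apply \eqref{eq:r}, with $t=9/10$ for $y<0$ and $t=p$ for $y\ge0$. This gives
\begin{equation}\label{eq:apriori}
w_n(y)\le C(n+1)^{-4/3}(1+y_+),\qquad\int(1+|y|)\,r_n(y)\dd y\le C(n+1)^{-6/5}.
\end{equation}

\medskip\noindent\emph{Step 2: the first moment.}
The walk is centered, so $\int y\,Qw=\int y\,w$. Hence $\kappa_n:=\int yw_n$ satisfies $\kappa_{n+1}-\kappa_n=-\int yr_n$, and it converges to a finite limit $\kappa$ by~\eqref{eq:apriori}. Moreover $w_n(y)\le e^y$ and $w_n\to0$ pointwise, so $\int_{-\infty}^A(1+|y|)w_n\to0$ for every $A>0$. Thus $\int y_+w_n\to\kappa$ and $\limsup_n\int w_n\le\kappa/A$. In particular, $\int w_n\to0$.

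To see that $\kappa>0$, take $\epsilon\in(0,1)$ and set
\[
\tilde u_0:=\epsilon\mathbf 1_{[0,\infty)}u_0,\qquad\tilde u_{n+1}:=\mathbf 1_{[0,\infty)}T\tilde u_n,\qquad\tilde w_n(y):=e^y\tilde u_n(y).
\]
By monotonicity, $\tilde w_n\le w_n$. Iterating $\tilde w_{n+1}\le\mathbf 1_{[0,\infty)}Q\tilde w_n$ and using \eqref{eq:ballot} with $b=0$, we get $\tilde w_n(y)\le C\epsilon(n+1)^{-3/2}(1+|y|)$. So \eqref{eq:r} with $t=p$ gives
\[
\int y\tilde w_{n+1}\ge\int_0^\infty y\,Q\tilde w_n-C\epsilon^p(n+1)^{-3/2}\ge\int y\tilde w_n-C\epsilon^p(n+1)^{-3/2}.
\]
Summing over $n$ yields $\kappa\ge\epsilon\int y_+w_0-C\epsilon^p$, which is positive for small $\epsilon$.

\medskip\noindent\emph{Step 3: the odd part.}
By~\eqref{eq:apriori}, $nw_n\to0$ uniformly on $(-\infty,0]$. It therefore suffices to show that
\[
\eta_n(y):=n\big(w_n(y)-w_n(-y)\big)-\kappa g(y/\sqrt n)
\]
tends to $0$ uniformly. With $\hat q(\lambda):=\int e^{i\lambda y}q(y)\dd y$ and $\phi(\lambda):=\E e^{-i\lambda X_1}$, we have
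\begin{equation}\label{eq:duh}
\hat\eta_n(\lambda)=2in\Big(\Im\hat w_n(\lambda)-\kappa\lambda e^{-n\sigma^2\lambda^2/2}\Big),\qquad
\hat w_n=\phi^{n-k}\hat w_k-\sum_{j=k}^{n-1}\phi^{n-1-j}\hat r_j.
\end{equation}
Fix $\Lambda>0$. By the non-lattice assumption, there is $c>0$ with $|\phi(\lambda)|\le e^{-2c\lambda^2}$ on $[-\Lambda,\Lambda]$. Since $\E X_1=0$, also $|\Im\phi(\lambda)|\le C|\lambda|^3$. Thus on this interval
\[
|\Im\phi^m|\le m|\phi|^{m-1}|\Im\phi|\le C_\Lambda|\lambda|e^{-cm\lambda^2}.
\]
For real $q$ we have $|\Im\hat q(\lambda)|\le|\lambda|\int|yq|$. Therefore, for all $m\ge0$,
\[
\int_{-\Lambda}^\Lambda|\Im(\phi^m\hat q)|\dd\lambda\le\frac{C_\Lambda}{m+1}\int(1+|y|)|q(y)|\dd y.
\]
By~\eqref{eq:apriori}, the sum over $j$ in~\eqref{eq:duh} contributes to $\int_{-\Lambda}^\Lambda|\hat\eta_n|$ at most
\[
C_\Lambda\sum_{j=k}^{n-1}\frac n{n-j}(j+1)^{-6/5}\le C_\Lambda\big(k^{-1/5}+n^{-1/5}\log n\big),\qquad1\le k<n.
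\]
The remaining term is $\Im(\phi^{n-k}\hat w_k)=\Im\phi^{n-k}\,\Re\hat w_k+\Re\phi^{n-k}\,\Im\hat w_k$. For $n\ge2k$, its first part contributes at most $C_\Lambda\int w_k$. In its second part substitute $\lambda=t/\sqrt n$. For fixed $k$,
\[
\sqrt n\,\big(\Re\phi^{n-k}\,\Im\hat w_k\big)(t/\sqrt n)\to\kappa_k\,te^{-\sigma^2t^2/2},
\]
with domination by $C_k|t|e^{-ct^2}$ on $|t|\le\Lambda\sqrt n$. Altogether,
\[
\limsup_{n\to\infty}\int_{-\Lambda}^\Lambda|\hat\eta_n|\le C_\Lambda\Big(k^{-1/5}+\int w_k+|\kappa_k-\kappa|\Big).
\]
Letting $k\to\infty$ and using Step 2, we find that $\int_{-\Lambda}^\Lambda|\hat\eta_n|\to0$ for every $\Lambda$.

It remains to remove the frequency cutoff. By~\eqref{eq:apriori}, $n\|w_n\|_\infty\le\|\eta_n\|_\infty+C$. So \eqref{eq:reg} gives $\|\eta_n'\|_\infty\le C_0(1+\|\eta_n\|_\infty)$ for some constant $C_0$. Given $0<\epsilon<1/(2C_0)$, let $K$ be a probability density with $\int|y|K\le\epsilon$ and with $\hat K$ compactly supported; a suitable rescaling of $(\sin y/y)^4$ will do. By Fourier inversion, $\|K*\eta_n\|_\infty\to0$. On the other hand,
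\[
\|\eta_n\|_\infty\le\|K*\eta_n\|_\infty+\epsilon C_0\big(1+\|\eta_n\|_\infty\big).
\]
Each $\|\eta_n\|_\infty$ is finite, so $\limsup_n\|\eta_n\|_\infty\le2\epsilon C_0$. Let $\epsilon\to0$.\qed

\section*{Appendix}
\setcounter{theorem}{0}
\renewcommand{\thetheorem}{A.\arabic{theorem}}

\begin{prop}\label{prop:mom}
Inequality~\eqref{eq:mom} holds for every $p>1$ with $\E N^{2p-1}<\infty$.
\end{prop}

\begin{proof}
Put $z_j:=(1+|\xi_j|)e^{t\xi_j}$. By the H\"older and Cauchy--Schwarz inequalities,
\[
\E\Big(\sum_jz_j\Big)^p\le\E\sum_jN^{p-1}z_j^p\le\big(\E N^{2p-1}\big)^{1/2}\Big(\E\sum_jz_j^{2p}\Big)^{1/2}.
\]
The last factor is finite by (A1), because $z_j^{2p}\le C_t(1+e^{3pt\xi_j})$.
\end{proof}

\begin{prop}\label{prop:ballot}
Inequality~\eqref{eq:ballot} holds.
\end{prop}

\begin{proof}
We may assume that $n\ge3$ and $y+b\ge0$. Let $\ell:=\lfloor n/3\rfloor$, and let $i\ge0$ be an integer. Suppose that $\min_{k\le n}(y+b+X_k)\ge0$ and $y+b+X_n\in[i,i+1)$. Then
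\[
\min_{k\le\ell}X_k\ge-(y+b),\qquad\min_{k\le\ell}(X_{n-k}-X_n)\ge-(i+1),
\]
and $X_{n-\ell}-X_\ell$ lies in an interval of length $1$ determined by the first and last $\ell$ steps. The three blocks of steps are independent. Applying (F3) to the outer blocks and (F2) to the middle one bounds the probability of our event by $C(1+y+b)(2+i)n^{-3/2}$. Multiply by $e^{\gamma-\gamma|i-b|}$ and sum over $i$.
\end{proof}

\end{document}
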